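# Countable canonicity does not imply canonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1975 Fine asked whether a modal logic that is valid in its countably generated canonical frame must be valid in all its canonical frames. We show that the answer is no. There are finitely axiomatizable counterexamples, and there are superintuitionistic counterexamples of finite depth. We also determine exactly the cardinals at which canonicity can first fail. In particular, the least κ such that κ-canonicity always implies canonicity is the Löwenheim number of countable second-order theories.

## 1. Introduction

We work in ZFC, and κ always denotes an infinite cardinal. A *logic* is a normal modal logic with one modality, or a superintuitionistic logic. It is *κ-canonical* if it is valid in its canonical frame over κ variables, and *canonical* if this holds for all κ.

### Previous results

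Fine [F75] posed two questions about canonicity. The first, whether every canonical logic is determined by an elementary class of frames, was answered negatively by Goldblatt, Hodkinson and Venema [GHV]. The second [F75, p. 30] is:

> Is every ω-canonical logic canonical?

It is recorded as open in [G16] and [GH]. Goldblatt and Hodkinson [GH] also phrase it in terms of the least κ such that every κ-canonical logic is canonical.

Positive answers are known for:

- subframe logics (Fine [F85], Wolter [W]);
- transitive cofinal subframe logics (Zakharyaschev [Z]);
- logics of finite achronal width, including all transitive logics of finite width (Goldblatt and Hodkinson [GH]).

The best negative result is Goldblatt's example of a variety that is canonical in every finite power but not ω-canonical [G95, Theorem 6.1].

### New results

**Theorem 1.** *There is a finitely axiomatizable normal modal logic that is ω-canonical but not ω₁-canonical. There are also a superintuitionistic logic and a normal extension of* Grz, *both of finite depth, with this property.*

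To state the full result, let the *threshold* th(L) be the least κ such that L is not κ-canonical. Put th(L) = ∞ if L is canonical.

A *Σ²₁ sentence* is an expression
$$\theta=\exists\mathcal Q_1\dots\exists\mathcal Q_m\,\psi\qquad(m\ge0),$$
where ψ is a second-order sentence of pure equality that may also contain atomic formulas $\mathcal Q_i(S)$, with S a set variable. We evaluate θ in a set X using full semantics, with each $\mathcal Q_i$ ranging over families of subsets of X.

A sentence *with parameter* ρ ⊆ ω may also contain atomic formulas #S ∈ ρ, meaning that S is finite and its size belongs to ρ. Let μ(θ) be the least size of an infinite set satisfying θ, or ∞ if there is none.

**Theorem 2.**

(a) *From a parameter-free Σ²₁ sentence θ one can compute a modal formula $\alpha_\theta$ with $\mathrm{th}(\mathsf K\oplus\alpha_\theta)=\mu(\theta)$.*

(b) *For every Σ²₁ sentence θ, with or without parameter, there are a superintuitionistic logic and a normal extension of* Grz, *both of finite depth, with threshold μ(θ).*

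(c) *The threshold of every logic is μ(θ) for some Σ²₁ sentence θ with parameter. No parameter is needed if the logic is finitely axiomatizable.*

Theorem 1 follows by taking θ to say "some infinite subset is not in bijection with the whole domain". Other thresholds of finitely axiomatizable logics include each $\aleph_n$, $\aleph_\omega$, $2^{\aleph_0}$, and the first inaccessible and first measurable cardinals, if they exist.

Let ℓ be the Löwenheim number of second-order logic: the least κ such that every satisfiable second-order sentence has a model of size at most κ. Define $\ell_\omega$ in the same way for countable second-order theories.

**Theorem 3.**

(a) *The least κ such that every κ-canonical normal modal logic is canonical is $\ell_\omega$. The same holds for superintuitionistic logics. For finitely axiomatizable normal modal logics, it is ℓ.*

(b) *The set $\{\alpha:\mathsf K\oplus\alpha\text{ is canonical}\}$ is many-one equivalent to the set of valid second-order sentences.*

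(c) *There is a modal formula α such that, provably in ZFC, $\mathsf K\oplus\alpha$ is ω₁-canonical, and is canonical if and only if the continuum hypothesis holds.*

### The idea

One step of our proof resembles the idea of *semantic completion* in Dahlqvist's thesis [D, Chapter 5]. When a modality is interpreted by finite sets, lists or multisets, the canonical model has states that are described by coherent finite approximations but by no finite object. Dahlqvist completes the semantics to accommodate them, and compares the resulting extension of an algebra with its canonical extension.

We use canonical extensions to measure cardinality. If an algebra codes the finite relations on a set P of named points, then its canonical extension codes *all* relations on P (Lemma 4). It can therefore evaluate second-order statements about P.

The difficulty is to prevent false positives in canonical extensions of small algebras. Our main tool is a dichotomy (Proposition 6): a configuration that appears to satisfy θ either really satisfies θ or is already present in the original algebra. An axiom then excludes the second alternative.

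No theorem of [D] is assumed. The use of saturated models follows Fine [F75] and Monk's proof that representable relation algebras are closed under canonical extensions (see [HH]). Thomason [T] and Kracht [K] connected second-order logic with different questions, namely modal consequence and the sizes of Kripke frames.

### Conventions

For a Boolean algebra with operators or a Heyting algebra A, let $A_+$ be its frame of prime filters. For a frame F, let $F^+$ be its algebra of all subsets or all upsets, respectively. Put $A^\sigma=(A_+)^+$. We use two standard facts [CZ, GH]:

- L is κ-canonical if and only if $A^\sigma$ validates L for every L-algebra A with $|A|\le\kappa$.
- If A embeds in B, then $A^\sigma$ embeds in $B^\sigma$.

## 2. The dichotomy

Fix $\theta=\exists\mathcal Q_1\dots\exists\mathcal Q_m\psi$. We may assume that its second-order variables are relation variables of positive arity.

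### Codes

Take binary relation symbols $\pi_0,\pi_1,\varepsilon$, with the following axioms.

**(T1)** $\pi_0,\pi_1$ are partial functions, and for all x, y there is z with $\pi_0z=x$ and $\pi_1z=y$.

**(T2)** $\exists c\,\forall z\,\neg(z\,\varepsilon\,c)$ and $\forall c\,\forall y\,\exists d\,\forall z\,(z\,\varepsilon\,d\leftrightarrow z\,\varepsilon\,c\lor z=y)$.

Put $v_i(z)=\pi_0(\pi_1^i(z))$ and
$$[c]_k=\{(v_0z,\dots,v_{k-1}z): z\,\varepsilon\,c\text{ and these values are defined}\},\qquad [c]=[c]_1.$$
Relations of the form $[c]_k$ are called *coded*. By (T1) and (T2), every finite relation is coded.

If θ has a parameter ρ, add a unary symbol ν and the following axiom for each n.

**(T3)** If [c] has exactly n elements, then ν(c) holds when n ∈ ρ and fails when n ∉ ρ.

Call the resulting first-order theory T.

### The sentence Φ

Take new unary symbols $P,Q_1,\dots,Q_m$. Write $Q_0=P$ and $\bar Q=(Q_0,\dots,Q_m)$. Translate ψ into a first-order sentence $\psi^*$ as follows.

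- Relativize individual quantifiers to P.
- Replace each k-ary relation variable S by a fresh, unrelativized individual variable $c_S$, and replace $S(\bar x)$ by $\bar x\in[c_S]_k$.
- Replace $\mathcal Q_i(S)$ by $Q_i(c_S)$.
- Replace #S ∈ ρ by $\exists d\,([d]=[c_S]\cap P\land\nu(d))$.

Let $\Phi(\bar Q)$ be the conjunction of the following first-order statements.

**(Φ1)** P is contained in a coded set but is not itself coded.

**(Φ2)** If f is a coded function with $\operatorname{dom}f\subseteq P$, then $\operatorname{ran}f\cap Q_i$ is coded for $0\le i\le m$.

**(Φ3)** If $[c]\cap P=[d]\cap P$, then $Q_i(c)\leftrightarrow Q_i(d)$ for $1\le i\le m$.

**(Φ4)** $\psi^*$.

### Invariant sets

In Lemmas 4 and 5 and Proposition 6, assume that:

- M is a model of T;
- $\mathcal D$ is a field of subsets of M with $|\mathcal D|\le\kappa$;
- the structure $(M,(D)_{D\in\mathcal D})$ is $(2^\kappa)^+$-saturated.

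"Definable" means definable with parameters in this structure. Two elements lie in the same *cell* if they belong to the same members of $\mathcal D$. There are at most $2^\kappa$ cells, and each is the intersection of the members of $\mathcal D$ containing it. A union of cells is called *invariant*.

**Lemma 4 (completion).** *Let P ⊆ M be nonempty, with $|P|\le\kappa$.*

(a) *Every $R\subseteq P^k$ equals $[c]_k\cap P^k$ for some c.*

(b) *Every definable subset of P is finite.*

(c) *Let $\mathcal Q_1,\dots,\mathcal Q_m$ be families of subsets of P, and put $Q_i=\{c:[c]\cap P\in\mathcal Q_i\}$. Then $(M,\bar Q)\models\psi^*$ if and only if $(P,\mathcal Q_1,\dots,\mathcal Q_m)\models\psi$.*

*Proof.* (a) Consider the conditions $\bar a\in[c]_k$ for $\bar a\in R$, and $\bar a\notin[c]_k$ for $\bar a\in P^k\setminus R$. They are finitely satisfiable because finite relations are coded. By saturation they are realized.

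(b) If S is definable and infinite, saturation gives an element of S different from every element of P.

(c) Use induction on formulas, matching a code c with the relation $[c]_k\cap P^k$. Part (a) handles relation quantifiers. For the parameter atom, (b) shows that $[c]\cap P$ is coded exactly when it is finite, and then (T3) applies. ∎

**Lemma 5.** *Let X be invariant. If a definable set S meets every cell and $S\cap X$ is definable, then $X\in\mathcal D$.*

*Proof.* By invariance, no pair (x, y) satisfies all the conditions
$$x\in S\cap X,\qquad y\in S\setminus X,\qquad D(x)\leftrightarrow D(y)\quad(D\in\mathcal D).$$
By saturation, finitely many sets $D_1,\dots,D_r$ already make them unsatisfiable. Let D be the union of those atoms of the field generated by $D_1,\dots,D_r$ that meet $S\cap X$. Then $S\cap D=S\cap X$. Since D and X are invariant and S meets every cell, D = X. ∎

**Proposition 6 (dichotomy).** *Suppose that invariant sets $\bar Q$ satisfy Φ in M. Then either $\mu(\theta)\le\kappa$, or all of $Q_0,\dots,Q_m$ belong to $\mathcal D$.*

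*Proof.* **Case 1: P contains an infinite cell C.** Choose a set Y containing one element from each cell, so that $|Y|\le2^\kappa$. Consider these conditions on c:

- $[c]_2$ is a function;
- $\operatorname{dom}[c]_2\subseteq D$, for each $D\in\mathcal D$ containing C;
- $y\in\operatorname{ran}[c]_2$, for each $y\in Y$.

Any finitely many are satisfied by the code of a finite function that maps distinct elements of C onto the finitely many elements of Y mentioned. By saturation there is a coded function f with $\operatorname{dom}f\subseteq C\subseteq P$ and $Y\subseteq\operatorname{ran}f$.

By (Φ2), each $\operatorname{ran}f\cap Q_i$ is definable. Lemma 5, with $S=\operatorname{ran}f$, gives $Q_i\in\mathcal D$.

**Case 2: every cell contained in P is finite.** Let C be a finite cell. The conditions $x\notin C$ and $x\in D$ (for $C\subseteq D\in\mathcal D$) are not realized. So finitely many of them are unsatisfiable, which gives $C\in\mathcal D$.

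Hence there are at most κ finite cells, and $|P|\le\kappa$. By (Φ1), P is infinite. By (Φ3), the sets $Q_1,\dots,Q_m$ have the form in Lemma 4(c), with $\mathcal Q_i=\{[c]\cap P:c\in Q_i\}$. By (Φ4), the set P satisfies θ. Thus $\mu(\theta)\le\kappa$. ∎

**Proposition 7 (witness).** *Suppose $\mu=\mu(\theta)<\infty$. There are a model $M_0$ of T and a family $\mathcal E$ of at most μ subsets of $M_0$ such that:*

(a) *No subsets of $M_0$ satisfy Φ.*

(b) *In every $(2^\mu)^+$-saturated elementary extension M of $(M_0,(E)_{E\in\mathcal E})$, some sets $\bar Q$ satisfy Φ and are invariant for the field generated by the sets $E^M$.*

*Proof.* Take a set $M_0$ of size μ. Let $(\pi_0,\pi_1)$ be a bijection $M_0\to M_0^2$, and let $c\mapsto\{z:z\,\varepsilon\,c\}$ be a bijection onto the finite subsets of $M_0$. Define ν, if present, by (T3).

The coded sets are exactly the finite sets. Hence (Φ1) always fails, proving (a).

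Let $\mathcal E$ consist of the sets $\{a\}$ and $\{c:a\in[c]\}$, for $a\in M_0$. Given M as in (b), put $P=M_0$. Choose families $\mathcal Q_i$ witnessing θ on P, and define $Q_i$ as in Lemma 4(c), taking κ = μ.

Each element of P forms a cell, and $[c]\cap P$ depends only on the cell of c. So all the sets $\bar Q$ are invariant.

Lemma 4(a) and (b) give (Φ1). By Lemma 4(b), a coded function with domain inside P is finite, which gives (Φ2). Condition (Φ3) holds by definition, and (Φ4) holds by Lemma 4(c). ∎

## 3. Finitely axiomatizable logics

We prove Theorem 2(a), so θ has no parameter in this section.

### A finitely based variety

A *Q-algebra* is a relation algebra with constants $p_0,p_1,e$ satisfying
$$p_0^\smile;p_0\le1',\qquad p_1^\smile;p_1\le1',\qquad p_0^\smile;p_1=1.$$
These algebras form a finitely based variety. If M satisfies (T1), then the algebra Re(M) of all binary relations on M, with constants $\pi_0,\pi_1,\varepsilon$, is a Q-algebra.

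**Tarski's theorem** [TG, 8.4(iii)]. *Every Q-algebra A is representable. Thus for each nonzero $a\in A$ there are M satisfying (T1) and a homomorphism $h:A\to\mathrm{Re}(M)$ with $h(a)\ne\emptyset$.*

Write $\delta R=\{x:(x,x)\in R\}$. The following translation is also due to Tarski.

**Lemma 8.** *From a first-order sentence χ in $\pi_0,\pi_1,\varepsilon,\bar Q$ one can compute a term $t_\chi(x_0,\dots,x_m)$ with this property. If M satisfies (T1), then $t_\chi(R_0,\dots,R_m)$ equals $M^2$ when $(M,\delta R_0,\dots,\delta R_m)\models\chi$, and is empty otherwise.*

*Proof.* Let the variables of χ be among $y_0,\dots,y_{n-1}$. Put $v_i=p_1^i;p_0$ and $Z=\prod_{i<n}(v_i;1)$. We represent a formula φ by the set of pairs (z, w) such that $v_0z,\dots,v_{n-1}z$ are defined and satisfy φ.

An atom $R(y_i,y_j)$ is represented by $Z\cdot(((v_i;R)\cdot v_j);1)$. Here equality uses $1'$, and $Q_k(y_i)$ is treated as $x_k(y_i,y_i)$. Conjunction is meet, and negation is complement relative to Z. If s represents φ, then
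$$Z\cdot\Big(\Big(\prod_{j\ne i}(v_j;v_j^\smile)\Big);s\Big)$$
represents $\exists y_i\varphi$, since by (T1) every n-tuple occurs as $(v_0z,\dots,v_{n-1}z)$. Finally, if s represents χ, take $t_\chi=1;s$. ∎

Let t be the term for the conjunction of (T2) and Φ. Let V be the variety of Q-algebras satisfying $t(\bar x)=0$.

**Lemma 9.** *Let A be a Q-algebra and $h:A\to\mathrm{Re}(M)$ a homomorphism such that $(M,(h(a))_{a\in A})$ is ω-saturated. Put $u(x,y)=\{a:(x,y)\in h(a)\}$. Then $\hat h(X)=u^{-1}[X]$ defines a homomorphism $A^\sigma\to\mathrm{Re}(M)$.*

*Proof.* Boolean operations, constants and converse are immediate. In $A^\sigma$, an ultrafilter w lies in X;Y exactly when there are $v\in X$ and $v'\in Y$ with $a;b\in w$ for all $a\in v$ and $b\in v'$.

If $u(x,z)\in X$ and $u(z,y)\in Y$, then these ultrafilters witness $u(x,y)\in X;Y$.

Conversely, suppose that v and v′ witness $u(x,y)\in X;Y$. The conditions $(x,z)\in h(a)$ for $a\in v$, and $(z,y)\in h(b)$ for $b\in v'$, are finitely satisfiable. A realization z has $u(x,z)=v$ and $u(z,y)=v'$. ∎

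**Proposition 10.**

(a) *If $A\in V$ and $|A|\le\kappa<\mu(\theta)$, then $A^\sigma\in V$.*

(b) *If $\mu=\mu(\theta)<\infty$, then $\mathrm{Re}(M_0)$ belongs to V and has a subalgebra $A_0$ with $|A_0|\le\mu$ and $A_0^\sigma\notin V$.*

*Proof.* (a) Let w be an ultrafilter of A. Tarski's theorem and compactness give a homomorphism $h:A\to\mathrm{Re}(M)$ for which w is in the range of u. Passing to an elementary extension, we may assume that $(M,(h(a))_a)$ is $(2^\kappa)^+$-saturated.

As w varies, the maps $\hat h$ separate the elements of $A^\sigma$. So it suffices to show that each of their images belongs to V.

Each image is a Q-algebra. Suppose that $t(\hat hX_0,\dots,\hat hX_m)\ne\emptyset$. Then M is a model of T, and the sets $Q_i=\delta\hat h(X_i)$ satisfy Φ. They are invariant for the field $\mathcal D=\{\delta h(a):a\in A\}$, whose cells are the fibres of $x\mapsto u(x,x)$.

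By Proposition 6, $Q_i=\delta h(a_i)$ for some $a_i\in A$. Hence $h(t(\bar a))=M^2$, contradicting $A\in V$.

(b) Proposition 7(a) gives $\mathrm{Re}(M_0)\in V$. Let $A_0$ be generated by the relations $\{(x,x):x\in E\}$, for $E\in\mathcal E$. Take a $(2^\mu)^+$-saturated elementary extension M of $(M_0,(a)_{a\in A_0})$, and put $h(a)=a^M$. This is a homomorphism.

Let $\bar Q$ be given by Proposition 7(b), and put $X_i=\{u(x,x):x\in Q_i\}$. Invariance gives $\delta\hat h(X_i)=Q_i$. Thus $\hat h(t(\bar X))=M^2$, so $t(\bar X)\ne0$ in $A_0^\sigma$. ∎

### Reduction to one modality

We use a simulation in the style of Thomason (compare [GPV]). Define variable-free modal terms
$$k_0=\neg\Diamond\top,\qquad k_{i+1}=\Diamond k_i\land\Box k_i,\qquad l_i=\Diamond k_i\land\neg\Box k_i,$$
and write $\Diamond_i a=\Diamond(l_i\land a)$.

For a modal algebra B, let U(B) be the Boolean algebra of elements below $l_0$, with operations
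$$a;b=l_0\land\Diamond_1(\Diamond_2\Diamond a\land\Diamond_3\Diamond b),\qquad a^\smile=l_0\land\Diamond_4\Diamond a.$$
Its constants $1',p_0,p_1,e$ are the meets of $l_0$ with $l_5,l_6,l_7,l_8$, respectively. This is a Boolean algebra with operators.

**Lemma 11.** $U(B^\sigma)\cong U(B)^\sigma$.

*Proof.* The ultrafilters of U(B) correspond to the ultrafilters of B containing $l_0$. This identifies the Boolean parts and the constants.

In $B^\sigma$, the term for composition is completely additive in each argument. It also commutes with downward directed intersections of closed sets, because meet and ◇ do (the latter by Esakia's lemma [CZ]).

Now $\{v\}$ is the directed intersection of the clopen sets given by the elements $a\in v$ below $l_0$. So in $U(B^\sigma)$ we have $w\in\{v\};\{v'\}$ exactly when $a;b\in w$ for all $a\in v$ and $b\in v'$ below $l_0$. This is the definition of composition in $U(B)^\sigma$. Converse is treated in the same way. ∎

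*Proof of Theorem 2(a).* In the finitely many equations defining V, replace each variable x by $l_0\land x$ and each operation by its definition in U(B). This yields a modal formula $\alpha_\theta$ that is valid in B exactly when $U(B)\in V$. By Proposition 10(a) and Lemma 11, $\mathsf K\oplus\alpha_\theta$ is κ-canonical for every $\kappa<\mu(\theta)$.

Suppose now that $\mu=\mu(\theta)<\infty$. Build a frame F with the following points:

- the pairs $(x,y)\in M_0^2$, with label 0;
- the triples $(x,z,y)\in M_0^3$, with label 1;
- copies $(x,y)_j$ of the pairs, with label j, for j = 2, 3, 4;
- markers $o_0,\dots,o_8$.

Pairs belonging to the identity, $\pi_0$, $\pi_1$ and ε also receive labels 5, 6, 7 and 8, respectively. The edges are
$$(x,y)\to(x,z,y),\qquad (x,z,y)\to(x,z)_2,\qquad (x,z,y)\to(z,y)_3,$$
$$(x,y)\to(y,x)_4,\qquad (x,y)_j\to(x,y),\qquad o_{i+1}\to o_i,$$
together with an edge from each point with label i to $o_i$.

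Every non-marker has a non-marker successor. By induction, for $i\le8$, the term $k_i$ holds exactly at $o_i$, and $l_i$ holds exactly at the points with label i. Therefore $U(F^+)=\mathrm{Re}(M_0)$.

Let B be the subalgebra of $F^+$ generated by $A_0$. Then $|B|\le\mu$ and $A_0\le U(B)\le\mathrm{Re}(M_0)$, so B validates $\alpha_\theta$. But $A_0^\sigma\notin V$ embeds in $U(B)^\sigma\cong U(B^\sigma)$. So $B^\sigma$ refutes $\alpha_\theta$. ∎

## 4. Logics of finite depth

We prove Theorem 2(b), treating the modal and intuitionistic cases together. "Algebra" means S4-algebra or Heyting algebra, accordingly. We use two classical facts, both in [CZ].

- **Local finiteness** (Segerberg). A finitely generated algebra validating a logic of finite depth is finite.
- **Jankov–Fine formulas.** For each finite rooted poset G there is a formula J(G) that is refuted in a reflexive transitive frame H exactly when G is a p-morphic image of a rooted upset of H.

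Note also that a p-morphic image of a poset of finite depth is again a poset of finite depth.

### Encoding Φ in a poset

Put Φ in prenex form, with variables $y_1,\dots,y_n$ quantified in that order. List as $\Delta_1,\dots,\Delta_d$ all sets of atomic formulas in these variables and the vocabulary of T, including equality. The *diagram* of an n-tuple is the set of these formulas that it satisfies. Put $N=2n+d+1$.

For a model M of T, let F(M) be the disjoint union of the following sets of points.

| Points | Rank |
|---|---|
| markers $o_0,\dots,o_N$ | 0 |
| elements $a\in M$ | 1 |
| pointers $(a,i)$, for $a\in M$ and $1\le i\le n$ | $1+i$ |
| n-tuples with diagram $\Delta_j$ | $n+1+j$ |
| k-tuples, for $0\le k<n$ | $N-k$ |

The order is generated by these rules:

- a tuple lies below its extensions;
- an n-tuple $\bar a$ lies below each pointer $(a_i,i)$;
- a pointer $(a,i)$ lies below a;
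- a point of rank $r\ge1$ lies below $o_0,\dots,o_r$.

Rank strictly decreases upwards, so F(M) is a poset of depth at most N + 1. Its root, the empty tuple, is the only point of rank N.

A point has rank r exactly when it lies below exactly r + 1 maximal points. We take this as the definition of rank in any poset of finite depth.

Define a classical modal formula $\Phi^\flat$ in variables $s_0,\dots,s_N,q_0,\dots,q_m$. Put $\lambda_k=s_{N-k}$ for k < n, and $\lambda_n=\bigvee_j s_{n+1+j}$. The translation commutes with Boolean connectives and satisfies
$$\beta^\flat=\bigvee\{s_{n+1+j}:\beta\in\Delta_j\}\quad\text{for atoms }\beta\text{ in the vocabulary of }T,$$
$$Q_l(y_i)^\flat=\Diamond(s_{1+i}\land\Diamond(s_1\land q_l)),$$
$$(\exists y_k\varphi)^\flat=\Diamond(\lambda_k\land\varphi^\flat),\qquad(\forall y_k\varphi)^\flat=\Box(\lambda_k\to\varphi^\flat).$$

Let H be a rooted poset of finite depth with exactly N + 1 maximal points. Arbitrary subsets $Q_0,\dots,Q_m$ of H form a *solution* if $\Phi^\flat$ holds at the root when $s_r$ denotes the points of rank r and $q_l$ denotes $Q_l$. Call H *bad* if it has a solution.

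**Lemma 12.**

(a) *Sets $\bar Q$ form a solution on F(M) if and only if the sets $Q_l\cap M$ satisfy Φ in M.*

(b) *Let $r\in F(M)$, and let g be a p-morphism from ↑r onto a poset G with at least N + 1 maximal points. Then ↑r = F(M), and g maps the markers bijectively onto the maximal points of G. Moreover, sets $\bar Q$ form a solution on G if and only if their preimages form a solution on F(M).*

*Proof.* (a) The only point of rank 1 + i above an n-tuple $\bar a$ is $(a_i,i)$, and the only point of rank 1 above that is $a_i$. So atoms are translated correctly at n-tuples. The points satisfying $\lambda_k$ above a (k − 1)-tuple are exactly its extensions by one element. The claim follows by induction through the quantifier prefix.

(b) A p-morphism between posets of finite depth maps the maximal points above x onto the maximal points above g(x). Counting gives the first two assertions. It follows that g preserves rank. The last assertion is then the invariance of modal truth under p-morphisms. ∎

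Let $L_0$ be the logic of the class $\{F(M):M\models T\}$. Let L be the extension of $L_0$ by the formulas J(G), for all finite bad G. These logics have finite depth, and in the modal case they contain Grz. We show that th(L) = μ(θ).

### Three lemmas

The first two are versions of Fine's saturation argument [F75].

**Lemma 13.** *Let H be a poset and $h:B\to H^+$ a homomorphism. Put $u(x)=\{b:x\in h(b)\}$. If B is finite, or if $(H,\le,(h(b))_b)$ is ω-saturated, then $u:H\to B_+$ is a p-morphism.*

*Proof.* Clearly u preserves the order. Let v be a successor of u(x).

In the Heyting case, $b\in v$ and $c\notin v$ imply $(b\to c)\notin u(x)$, so some $y\ge x$ lies in $h(b)\setminus h(c)$. In the modal case, $b\in v$ implies $\Diamond b\in u(x)$, so some $y\ge x$ lies in h(b).

Since v is a prime filter, the conditions expressing "$y\ge x$ and $u(y)=v$" are finitely satisfiable. Hence they are realized. ∎

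We regard F(M) as a first-order structure that includes M, its relations, predicates for the kinds of points, constants for the markers, and the coordinate maps of tuples and pointers. Up to isomorphism, the structures F(M) with $M\models T$ then form an elementary class.

**Lemma 14.** *Let B validate $L_0$, and let $w\in B_+$. There are a model M of T, a point $r\in F(M)$ and a homomorphism $h:B\to({\uparrow}r)^+$ with $u(r)=w$. The structure $(F(M),(h(b))_b)$ can be taken $(2^\kappa)^+$-saturated.*

*Proof.* The requirements on M, r and h form a first-order theory, with a predicate for each $b\in B$. Consider a finite part of it, mentioning the elements of a finite set $I\subseteq B$.

Let γ be the conjunction of the biconditionals, in variables $x_b$, that express its homomorphism conditions. Consider the formula
$$\Big(\Box\gamma\land\bigwedge_{b\in I\cap w}x_b\Big)\to\bigvee_{b\in I\setminus w}x_b,$$
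omitting □ in the intuitionistic case. Since w is a prime filter, the assignment $x_b\mapsto b$ refutes this formula in B. So it is not in $L_0$.

Hence some valuation on some F(M) makes the antecedent true and the consequent false at a point r. Its restriction to ↑r satisfies the finite part. Now apply compactness and take a saturated elementary extension. ∎

**Lemma 15.** *Let M be a model of T and $h:C\to F(M)^+$ a homomorphism. Suppose that the sets h(c) separate the markers, and that the field on M generated by the sets $h(c)\cap M$ contains sets $\bar Q$ satisfying Φ. Then C does not validate L.*

*Proof.* Suppose it does. Finitely many elements of C suffice for both hypotheses, and they generate a finite subalgebra $C_0$.

Lemma 13 gives a p-morphism $u:F(M)\to(C_0)_+$ that is injective on markers. Its image G is a finite rooted poset with at least N + 1 maximal points. By the choice of $C_0$,
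$$u^{-1}[u[Q_l]]\cap M=Q_l\qquad(0\le l\le m).$$
By Lemma 12, G is bad. As G is an upset of $(C_0)_+$, the finite algebra $C_0$ refutes $J(G)\in L$. This is a contradiction. ∎

### Proof of Theorem 2(b)

**Canonicity below μ(θ).** Let B validate L, with $|B|\le\kappa<\mu(\theta)$. By Lemmas 13 and 14, every rooted upset of $B_+$ is a p-morphic image of an upset of some F(M). Thus $B_+$ validates $L_0$.

Suppose that $B_+$ refutes J(G) for a finite bad G. Take a surjective p-morphism $g:{\uparrow}w\to G$, and apply Lemma 14 to w. By Lemma 12(b), applied to $g\circ u$, we have ↑r = F(M), and u is injective on markers.

Pull a solution on G back along $g\circ u$ and intersect it with M. By Lemma 12, the resulting sets $\bar Q$ satisfy Φ. They are invariant for the field $\mathcal D$ generated by the sets $h(b)\cap M$, whose cells are the fibres of u on M.

Proposition 6 gives $Q_l\in\mathcal D$ for all l. Lemma 15 now contradicts the assumption that B validates L.

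**Failure at $\mu=\mu(\theta)<\infty$.** By Proposition 7(a) and Lemma 12, no rooted upset of $F(M_0)$ maps p-morphically onto a bad poset. So $F(M_0)$ validates L.

Let B be the subalgebra of $F(M_0)^+$ generated by the upsets $\{o_j\}$, for $j\le N$, and $E\cup\{o_0,o_1\}$, for $E\in\mathcal E$. Then B validates L and $|B|\le\mu$.

Take a $(2^\mu)^+$-saturated elementary extension F(M) of $(F(M_0),(b)_{b\in B})$. Interpreting each b in this extension gives a homomorphism $h:B\to F(M)^+$. By Lemma 13, $\hat h=u^{-1}$ is a homomorphism $B^\sigma\to F(M)^+$ extending h. In particular, its values separate the markers.

Take $\bar Q$ from Proposition 7(b). Each $X_l=u[Q_l\cup\{o_0,o_1\}]$ is an upset of $B_+$, since u is a p-morphism. Because $Q_l$ is invariant and u distinguishes elements of M from markers, $\hat h(X_l)\cap M=Q_l$. By Lemma 15, $B^\sigma$ does not validate L. ∎

## 5. The converse and the consequences

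*Proof of Theorem 2(c).* If L is canonical, take θ to be false. Otherwise choose an L-algebra A of least size whose canonical extension refutes some $\alpha\in L$. Finite algebras are their own canonical extensions, so A is infinite and $|A|=\mathrm{th}(L)$.

Let θ assert that there are families $\mathcal Q_\beta$, one for each subformula β of α, and operations on the domain such that:

1. the operations make the domain an L-algebra;
2. on prime filters, the families $\mathcal Q_\beta$ obey the Kripke truth clauses, including persistence in the intuitionistic case;
3. some prime filter is not in $\mathcal Q_\alpha$.

Conditions 2 and 3 are second-order in the $\mathcal Q_\beta$. Condition 1 is first-order if L is finitely axiomatizable.

In general, let ρ be the set of Gödel numbers of the members of L. On an infinite domain, second-order logic can choose a copy of arithmetic, code finite sequences and define the evaluation of terms. It expresses n ∈ ρ by applying #S ∈ ρ to the set of predecessors of n. So condition 1 is expressible with parameter ρ.

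An infinite set satisfies θ exactly when it carries an L-algebra whose canonical extension refutes α. Hence μ(θ) = th(L). ∎

*Proof of Theorem 3.* (a) For each class of logics, the cardinal in question is the supremum of the thresholds other than ∞.

For the upper bounds, let $\Gamma_{L,\alpha}$ be the countable second-order theory saying:

> A is an L-algebra; W, with a membership relation, represents all prime filters of A; and the resulting frame on W refutes α.

If L is not canonical, this theory is satisfiable for some $\alpha\in L$, and each of its models has size at least th(L). Thus $\mathrm{th}(L)\le\ell_\omega$. If L is finitely axiomatizable, the theory can be taken to be a single sentence, so $\mathrm{th}(L)\le\ell$.

For the lower bounds, it suffices to consider satisfiable sentences and theories that have no finite models. Existentially quantifying the nonlogical symbols of such a sentence gives a Σ²₁ sentence θ for which μ(θ) is the least size of a model. Theorem 2(a) then gives the lower bound ℓ.

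For a countable theory Γ, use the usual third-order definition of second-order truth. Given a pairing function on an infinite set, a single subset codes a structure for a countable vocabulary. A single subset also codes a formula together with an assignment to its free individual and relation variables.

Let θ say that, for some structure on the domain, some family $\mathcal Q$ of such codes obeys Tarski's truth clauses and contains the sentences of Γ. This is Σ²₁, with the set of Gödel numbers of Γ as parameter. Moreover, μ(θ) is the least size of a model of Γ. Theorem 2(b) gives the lower bound $\ell_\omega$, in both the modal and the intuitionistic case.

(b) The logic $\mathsf K\oplus\alpha$ is canonical exactly when the sentence $\Gamma_{\mathsf K\oplus\alpha,\alpha}$ is unsatisfiable. Conversely, given a second-order sentence χ, let θ say that ¬χ has a model on a nonempty subset of the domain. Then χ is valid exactly when μ(θ) = ∞, that is, exactly when $\mathsf K\oplus\alpha_\theta$ is canonical.

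(c) Let θ say of its domain X that there are $Y\subseteq Z\subseteq X$, with Y countably infinite and $|Y|<|Z|<|X|$, and a binary relation that assigns distinct subsets of Y to distinct elements of X.

Then θ holds exactly when $\aleph_2\le|X|\le2^{\aleph_0}$. So μ(θ) is ∞ if the continuum hypothesis holds, and $\aleph_2$ otherwise. Take $\alpha=\alpha_\theta$. ∎

The logics of Section 4 are not claimed to be finitely axiomatizable. We leave open whether a counterexample to Fine's question can be both transitive and finitely axiomatizable.
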